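\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\Ae}{{A^{\mathrm{e}}}}
\newcommand{\cp}{\smallsmile}
\newcommand{\bc}{\mathbin{\bar\circ}}
\newcommand{\Nic}{\mathfrak{B}}

\begin{document}

\title{When $\Ext$ is, and when it is not, a Batalin-Vilkovisky algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalzig proved that $\Ext$ over a left Hopf algebroid is a Batalin-Vilkovisky (BV) algebra if the base algebra is a stable anti Yetter-Drinfel'd contramodule. We allow an arbitrary contraaction and obtain a necessary and sufficient condition: the homotopy fixed points of the monodromy of the cyclic operator always yield a BV algebra, and the BV structures on $\Ext$ correspond to its splittings. We then show that the cohomology of every finite-dimensional Hopf algebra over a field $k$ is BV if and only if $k$ has characteristic zero. We also prove that the algebras which are contramodules over their enveloping algebra are exactly the Frobenius algebras. For the split local ones with radical cube zero, in characteristic not two, Hochschild cohomology is BV if and only if the Nakayama automorphism can be chosen semisimple.
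\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gerstenhaber algebra is called Batalin-Vilkovisky (BV) if its bracket measures how far some square-zero operator of degree $-1$ is from being a derivation. Hochschild cohomology and the cohomology of a Hopf algebra are always Gerstenhaber algebras. They are known to be BV for
\begin{itemize}
\item symmetric algebras \cite{Tra,Men1};
\item Frobenius algebras \cite{LZZ,Vol} and twisted Calabi-Yau algebras \cite{KK} with semisimple Nakayama automorphism;
\item self-injective Nakayama algebras \cite{BIKLZ};
\item Hopf algebras in which $S^2$ is conjugation by a grouplike element \cite{Men2}.
\end{itemize}
Kowalzig \cite[Thms.~1.2 and 5.1]{Kow2} found a common source for several of these results. If the base algebra $A$ of a left Hopf algebroid $U$ is a stable anti Yetter-Drinfel'd (aYD) contramodule, then the complex computing $\Ext^\bullet_U(A,A)$ is a cyclic operad with multiplication, and its cohomology is BV by a theorem of Menichi \cite{Men1}.

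\subsection{Aims and objectives}

The stable aYD condition serves to make the monodromy $T=\tau^{n+1}$ of the cyclic operator $\tau$ equal to the identity. This identity is also assumed in the later extension \cite{Kow3} of Menichi's theorem. Our first aim is to do without it, and to describe all BV structures on $\Ext$ in terms of $T$.

The second aim concerns Hochschild cohomology. It was asked in \cite[\S1.2]{Kow2} which algebras $A$ carry a contraaction of $\Ae$, and whether these contraactions can be classified. Lambre, Zhou and Zimmermann \cite{LZZ} asked whether their semisimplicity assumption is needed. In \cite{BIKLZ}, a negative answer to the unrestricted BV question is attributed to \cite{HL}. The algebra considered there, however, has a semisimple Nakayama automorphism; see Remark \ref{FK}.

The third aim is to decide over which fields the cohomology of all finite-dimensional Hopf algebras is BV. The grouplike element required in \cite{Men2,Kow2} need not exist, even over $\mathbb C$ \cite{HK}.

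\subsection{Main results}

Notation and terminology are explained in \S\ref{prelim}. A \emph{generator} of a Gerstenhaber bracket is an operator that satisfies the BV identity but need not have square zero.

\subsubsection{BV structures on $\Ext$}
Let $C^n(U,M)=\Hom_\Aop(U^{\otimes_\Aop n},M)$. The cohomology $H^\bullet(U,M)$ of this complex is $\Ext^\bullet_U(A,M)$ if $U$ is $A$-projective via the target map.

\begin{theorem}\label{A}
Let $(U,A)$ be a left Hopf algebroid, and let $\gamma$ be any right contraaction on $M=A$. More generally, let $\gamma$ be an $M$-linear right contraaction on a braided commutative Yetter-Drinfel'd algebra $M$.
\begin{enumerate}
\item[(i)] The operator
\begin{equation}\label{tau}
(\tau f)(u^1,\dots,u^n)=\gamma\big(u^1_+f(u^2_+,\dots,u^n_+,u^n_-\cdots u^1_-(-))\big)
\end{equation}
makes $C(U,M)$ a para-cyclic operad with multiplication, and $T=\tau^{n+1}$ is an endomorphism of it.
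\item[(ii)] The cohomology $\widehat H^\bullet$ of the homotopy fixed points of $T$ on the dg algebra $C^\bullet(U,M)$ is a BV algebra. The projection $\pi\colon\widehat H^\bullet\to H^\bullet(U,M)$ is a surjection of Gerstenhaber algebras.
\item[(iii)] The generators of the bracket on $H^\bullet(U,M)$ are in bijection with the graded algebra sections of $\pi$. The BV structures on $H^\bullet(U,M)$ are in bijection with the BV subalgebras of $\widehat H^\bullet$ complementary to $\ker\pi$.
\item[(iv)] If $C^n(U,M)=\ker(1-T)\oplus\im(1-T)$ for all $n$, then $H^\bullet(U,M)$ is a BV algebra.
\end{enumerate}
\end{theorem}

No aYD condition, stability or finiteness is assumed, and $\tau$ need not be invertible. Kowalzig's BV theorem is the case $T=\id$. The main step is a twisted BV identity valid for all cocycles, whether $T$-invariant or not (Proposition \ref{twisted}). Some hypothesis on the coefficients is necessary: the extension suggested in \cite[Rem.~5.2]{Kow2} fails by Example \ref{free}.

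\subsubsection{Hochschild cohomology}
For $U=\Ae$, part (iv) recovers the theorem of \cite{LZZ,Vol}. We prove a converse to it.

\begin{theorem}\label{B}
Let $A\neq0$ be an algebra over a field $k$.
\begin{enumerate}
\item[(i)] The right $\Ae$-contraactions on $A$ correspond bijectively to the Frobenius functionals on $A$, up to nonzero scalars.
\item[(ii)] Let $\chr k\neq2$, and let $A$ be a Frobenius algebra whose radical $J$ satisfies $A/J=k$ and $J^3=0$. Then $H^\bullet(A,A)$ is a BV algebra if and only if the Nakayama automorphism acts semisimply on $J/J^2$.
\item[(iii)] Over every field there is a Frobenius algebra of dimension five whose Hochschild cohomology has no generator. If $\chr k\neq2$, there is one of dimension four, and none of smaller dimension.
\end{enumerate}
\end{theorem}

\subsubsection{Hopf algebras}
For Hopf algebras a contraaction always exists, and we obtain the following dichotomy.

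\begin{theorem}\label{C}
Let $k$ be a field. The Gerstenhaber algebra $\Ext^\bullet_H(k,k)$ is BV for every finite-dimensional Hopf algebra $H$ over $k$ if and only if $\chr k=0$. In odd characteristic $\ell$, it is BV whenever the order of the modular character of $H$ is prime to $\ell$, in particular whenever $H$ is unimodular.
\end{theorem}

\section{Preliminaries}\label{prelim}

Until the end of \S\ref{ext}, $k$ is a commutative ring unless stated otherwise.

\subsection{Para-cyclic operads and generators}

Let $O$ be a nonsymmetric operad of $k$-modules with identity $\mathbf 1$, multiplication $\mu\in O(2)$ and unit $e\in O(0)$. We number inputs from left to right. For $f\in O(p)$ and $g\in O(q)$, put
\begin{gather*}
f\bullet_ig=(-1)^{(q-1)(i-1)}f\circ_ig,\qquad f\bc g=\textstyle\sum_{i=1}^pf\bullet_ig,\\
f\cp g=(\mu\circ_2g)\circ_1f,\qquad \{f,g\}=g\bc f-(-1)^{(p-1)(q-1)}f\bc g.
\end{gather*}
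The differential is $d=\sum_{a=0}^{p+1}\delta_a$, with the signed cofaces
\[
\delta_0f=\mu\circ_2f,\qquad\delta_af=(-1)^af\circ_a\mu\quad(1\le a\le p),\qquad\delta_{p+1}f=(-1)^{p+1}\mu\circ_1f.
\]
The cohomology $H^\bullet(O)$ is a Gerstenhaber algebra \cite{Ger,Men1}. We have interchanged the arguments in Gerstenhaber's bracket so that $\{a,-\}$ is a left derivation. For a cocycle $f\in O(p)$ and any $h\in O(r)$, Gerstenhaber's homotopy formula reads
\begin{equation}\label{ger}
d(f\bc h)=f\bc dh+(-1)^r\big(h\cp f-(-1)^{pr}f\cp h\big).
\end{equation}

A \emph{generator} is a $k$-linear operator $\nabla$ of degree $-1$ such that
\begin{equation}\label{gen}
\{a,b\}=(-1)^p\big(\nabla(a\cp b)-\nabla a\cp b-(-1)^pa\cp\nabla b\big),\qquad p=\deg a.
\end{equation}
A \emph{BV structure} is a generator with $\nabla^2=0$. Our counterexamples use the special case
\begin{equation}\label{test}
\{a,b\}=\nabla a\cp b-a\cp\nabla b\qquad\text{if }\deg a=1\text{ and }a\cp b=0.
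\end{equation}

\begin{dfn}
The operad with multiplication $O$ is \emph{para-cyclic} if it is equipped with linear maps $\tau\colon O(n)\to O(n)$ that fix $e,\mathbf 1,\mu$ and satisfy, for $f\in O(p)$ with $p\ge1$ and $g\in O(q)$,
\begin{align}
\tau(f\circ_ig)&=\tau f\circ_{i+1}g&&\text{if }1\le i<p,\label{P1}\\
\tau(f\circ_pg)&=\tau g\circ_1\tau f&&\text{if }q\ge1,\label{P2}\\
\tau(f\circ_pg)&=\tau^2f\circ_1\tau g&&\text{if }q=0.\label{P3}
\end{align}
The \emph{monodromy} is the operator $T=\tau^{n+1}$ on $O(n)$.
\end{dfn}

Up to the numbering of inputs, this is the notion in \cite[Def.~2.2]{Kow2}, supplemented by the conditions in arity zero.

\subsection{Hopf algebroids and contraactions}

We follow the conventions of \cite[\S2]{Kow2}. Every left module over a left bialgebroid $(U,A)$ is an $A$-bimodule, written $a\triangleright x\triangleleft b$. The category of left $U$-modules is monoidal under $\otimes_A$, and $U$ is a coalgebra in it. We write $u'\otimes u''$ for the coproduct and $\varepsilon$ for the counit. If $U$ is a left Hopf algebroid, then for every left $U$-module $X$ the map
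\begin{equation}\label{galois}
U\otimes_\Aop X\to U\otimes_AX,\qquad u\otimes x\mapsto u'\otimes u''x,
\end{equation}
is an isomorphism of $U$-modules with inverse $u\otimes x\mapsto u_+\otimes u_-x$.

Let $M$ be a braided commutative Yetter-Drinfel'd (YD) algebra \cite[Def.~2.7]{Kow2} with coaction $m\mapsto m_{(-1)}\otimes m_{(0)}$. The maps $M\otimes_AX\to X\otimes_AM$ given by $m\otimes x\mapsto m_{(-1)}x\otimes m_{(0)}$ are $U$-linear, and $m\cdot n=(m_{(-1)}n)\cdot m_{(0)}$ for $m,n\in M$.

\begin{dfn}
An \emph{$M$-linear contraaction} on $M$ is a $k$-linear map $\gamma\colon\Hom_\Aop(U,M)\to M$, also written $\gamma(\phi)=\gamma_y\phi(y)$, such that
\begin{align}
\gamma_y\big(\phi(m_{(-1)}y)\cdot m_{(0)}\big)&=\gamma(\phi)\cdot m,\label{C1}\\
\gamma_y\gamma_z\,\psi(y\otimes z)&=\gamma_y\,\psi(y'\otimes y''),\label{C2}\\
\gamma_y\big(m\triangleleft\varepsilon(y)\big)&=m\label{C3}
\end{align}
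for all $m\in M$, $\phi\in\Hom_\Aop(U,M)$ and $\psi\in\Hom_\Aop(U\otimes_AU,M)$.
\end{dfn}

For $m=a\triangleright1_M$, Eq.~\eqref{C1} reads $\gamma_y\phi(a\triangleright y)=\gamma(\phi)\triangleleft a$. This identity together with \eqref{C2} and \eqref{C3} is the definition of a right contraaction. In particular, every right contraaction on $M=A$ is $M$-linear.

\section{Batalin-Vilkovisky structures from para-cyclic operads}

In this section, $O$ is any para-cyclic operad with multiplication. For $f\in O(p)$ and $g\in O(q)$, Eqs.~\eqref{P1}--\eqref{P3} give
\[
\tau^{p-i+q+1}(f\circ_ig)=\tau^{p-i+2}f\circ_1Tg.
\]
After $i-1$ further applications of \eqref{P1} we get $T(f\circ_ig)=Tf\circ_iTg$. Thus $T$ is an endomorphism of the operad with multiplication, and hence of the dg algebra $(O,d,\cp)$.

The \emph{homotopy fixed points} of $T$ form the dg algebra $\widehat O^n=O(n)\oplus O(n-1)$ with
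\[
\begin{split}
\widehat d(f,u)&=(df,\ f-Tf-du),\\
(f,u)(g,v)&=(f\cp g,\ u\cp Tg+(-1)^pf\cp v).
\end{split}
\]
Let $\widehat H^\bullet$ be its cohomology, and let $\pi\colon\widehat H^\bullet\to H^\bullet(O)$ be induced by the first projection.

\begin{theorem}\label{abstract}
Statements (ii)--(iv) of Theorem \ref{A} hold with $O$ in place of $C(U,M)$.
\end{theorem}

\begin{rem}
The algebra map $\pi$ is built from $d$, $\cp$ and $T$ alone. These data therefore decide whether the bracket has a generator.

The sums $Z$ and $K$ below are modelled on those used by Tradler \cite{Tra} and Menichi \cite{Men1} when $T=\id$. The passage to invariants in (iv) is the method of \cite{KK,LZZ,Vol} and \cite[\S6.1]{Kow2}. The standard identity \eqref{dB} shows that $T$ acts trivially on cohomology; compare \cite{Sua,Arm} for Frobenius algebras. Proposition \ref{twisted} shows that the bracket measures the failure of this homotopy to be multiplicative.
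\end{rem}

\subsection{The operator $B$}

On $O(n)$, put $t=(-1)^n\tau$ and $sf=tf\circ_1e$, with $s=0$ for $n=0$. Then $t^{n+1}=T$, and \eqref{P1} becomes $t(f\bullet_ig)=tf\bullet_{i+1}g$. Define
\[
B_jf=t^{j-1}sf=t^jf\bullet_je\quad(1\le j\le n),\qquad B=\textstyle\sum_{j=1}^nB_j.
\]
All these operators commute with $T$.

\begin{lem}
On $O(n)$ one has
\begin{gather}
dB_j=-B_j\sum_{a\le n+1-j}\delta_a-B_{j+1}\sum_{a\ge n+1-j}\delta_a\qquad(1\le j\le n),\label{dBj}\\
dB+Bd=1-T.\label{dB}
\end{gather}
\end{lem}

\begin{proof}
From \eqref{P1}--\eqref{P3} and $\tau\mu=\mu$, we get $t\delta_a=\delta_{a+1}t$ for $0\le a\le n$, and $t\delta_{n+1}=\delta_0$. Consequently,
\[
s\delta_0=-t,\qquad s\delta_a=-\delta_as\quad(1\le a\le n),\qquad s\delta_{n+1}=1.
\]
It follows that
\[
\begin{aligned}
B_j\delta_a&=-\delta_{a+j-1}B_j&&(1\le a\le n+1-j),\\
B_{j+1}\delta_a&=-\delta_{a+j-n-1}B_j&&(n+1-j\le a\le n).
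\end{aligned}
\]
Each of $\delta_0B_j,\dots,\delta_nB_j$ occurs exactly once on the right. The two remaining terms in \eqref{dBj}, namely $B_j\delta_0=-t^j$ and $B_{j+1}\delta_{n+1}=t^j$, cancel. This proves \eqref{dBj}. Summing over $j$ gives $dB+Bd=B_1\delta_{n+1}+B_{n+1}\delta_0=1-T$, which also holds for $n=0$.
\end{proof}

\subsection{The twisted BV identity}

We write $\equiv$ for equality of cochains modulo coboundaries.

\begin{prop}\label{twisted}
For all cocycles $f\in O(p)$ and $g\in O(q)$,
\begin{equation}\label{tw}
B(f\cp g)-Bf\cp Tg-(-1)^pf\cp Bg\equiv(-1)^p\{f,g\}.
\end{equation}
\end{prop}

The three terms on the left need not be cocycles, so $Tg$ cannot be replaced by the cohomologous cocycle $g$.

\begin{proof}
Put $Z(f,g)=\sum_{j=1}^pt^jf\bullet_jg$.

\emph{Step 1.} We first show that
\begin{equation}\label{Bcup}
\begin{aligned}
B_j(f\cp g)&=(-1)^p\,t^jg\bullet_jf&&(1\le j\le q),\\
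B_{q+j}(f\cp g)&=(-1)^{q(p-1)}\,t^jf\bullet_jTg&&(1\le j\le p).
\end{aligned}
\end{equation}
Write $f\cp g=(\mu\circ_1f)\circ_{p+1}g$. If $q\ge1$, then $\tau(f\cp g)=\tau g\circ_1(\mu\circ_2f)$, so $s(f\cp g)=(-1)^ptg\bullet_1f$. Now apply $t$ repeatedly, using \eqref{P2} to pass from the first line to the second, and \eqref{P1} otherwise. If $q=0<p$, then \eqref{P3} gives $\tau(f\cp g)=(\tau f\circ_1\mu)\circ_1Tg$. Hence $s(f\cp g)=tf\bullet_1Tg$, and the second line follows again. Summing \eqref{Bcup}, we obtain
\begin{equation}\label{step1}
B(f\cp g)=(-1)^pZ(g,f)+(-1)^{q(p-1)}Z(f,Tg).
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{step2}
Z(f,g)\equiv f\bc g+(-1)^{q(p-1)}Bf\cp g.
\end{equation}
All terms vanish for $p=0$, so let $p\ge1$. For $1\le m\le p$, set
\[
P_m=f\bullet_mg,\quad X_m=(-1)^{q(m-1)}f\circ_m(\mu\circ_2g),\quad Y_m=(-1)^{qm}f\circ_m(\mu\circ_1g).
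\]
Also set $P_0=0$ and $X_0=(-1)^qg\cp f$. By operadic associativity,
\begin{align*}
0&=(-1)^{q-1}df\bullet_mg=\sum_{a\le m-2}\delta_aP_{m-1}-X_{m-1}+Y_m+\sum_{a\ge m+q}\delta_aP_m,\\
0&=f\bullet_mdg=X_m+\sum_{a=m}^{m+q-1}\delta_aP_m-Y_m.
\end{align*}
Add the first equation for the indices $1,\dots,m$ and the second for the indices $1,\dots,m-1$. This gives
\begin{equation}\label{tele}
\sum_{i<m}dP_i+\sum_{a\ge m+q}\delta_aP_m=X_0-Y_m.
\end{equation}
Let $K=\sum B_jP_i$, summed over $i,j\ge1$ with $i+j\le p$. By \eqref{dBj} with $n=p+q-1$,
\[
dK=-\sum_{j=1}^{p}B_j\sum_{i\le p-j}\ \sum_{a\le n+1-j}\delta_aP_i\ -\ \sum_{j=2}^{p}B_j\sum_{i\le p+1-j}\ \sum_{a\ge n+2-j}\delta_aP_i.
\]
The term with $j=1$ missing from the second sum is $\sum_iB_1\delta_{n+1}P_i=f\bc g$. Thus \eqref{tele} with $m=p+1-j$ yields
\[
dK=f\bc g-\sum_{j=1}^pB_j(X_0-Y_{p+1-j}).
\]
By \eqref{Bcup}, we have $B_jX_0=t^jf\bullet_jg$. By \eqref{P1} and \eqref{P2},
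\[
\tau^j\big(f\circ_{p+1-j}(\mu\circ_1g)\big)=(\mu\circ_2g)\circ_1\tau^jf=\tau^jf\cp g,
\]
so that $B_jY_{p+1-j}=(-1)^{q(p-1)}B_jf\cp g$. This proves \eqref{step2}.

\emph{Step 3.} Put $\epsilon=(-1)^{(p-1)(q-1)}$. Inserting \eqref{step2} for the pairs $(g,f)$ and $(f,Tg)$ into \eqref{step1}, we find
\[
(-1)^pB(f\cp g)\equiv g\bc f+(-1)^{p(q-1)}Bg\cp f-\epsilon f\bc Tg+(-1)^pBf\cp Tg.
\]
By \eqref{dB}, we have $Tg=g-dBg$. Hence \eqref{ger} with $h=Bg$ gives
\[
-\epsilon f\bc Tg\equiv-\epsilon f\bc g-(-1)^{p(q-1)}Bg\cp f+f\cp Bg.
\]
The last two formulae combine to \eqref{tw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Part (ii): by \eqref{dB}, the bijection $(f,u)\mapsto(f,Bf-u)$ transforms $\widehat d$ into $d\oplus(-d)$. It therefore identifies $\widehat H^n$ with $H^n(O)\oplus H^{n-1}(O)$, and $\pi$ with the first projection. For cocycles $(f,u)$ and $(g,v)$, the second component of the image of their product is
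\[
\begin{split}
&B(f\cp g)-u\cp Tg-(-1)^pf\cp v\\
&\qquad\equiv(Bf-u)\cp Tg+(-1)^pf\cp(Bg-v)+(-1)^p\{f,g\},
\end{split}
\]
by \eqref{tw}. Every factor on the right is a cocycle, and $Tg\equiv g$. So the product on $\widehat H^\bullet$ is
\begin{equation}\label{prod}
(a,a')(b,b')=\big(ab,\ a'b+(-1)^pab'+(-1)^p\{a,b\}\big).
\end{equation}
It is graded commutative, by the graded antisymmetry of the bracket.

The operator $\widehat B(a,a')=(a',0)$ has square zero. The bracket which it defines through \eqref{gen} is
\[
\{(a,a'),(b,b')\}=\big(\{a,b\},\ \{a',b\}+(-1)^{p-1}\{a,b'\}\big).
\]
This is the scalar extension of the Lie bracket of $H^\bullet(O)$ to an exterior algebra on one generator. The operator $\{(a,0),-\}$ is a derivation of \eqref{prod}, because $\{a,-\}$ is a derivation of both the product and the bracket of $H^\bullet(O)$. The operator $\{(0,a'),-\}$ is a derivation by the Leibniz rule alone. Thus $\widehat H^\bullet$ is a BV algebra, and $\pi$ is a surjective morphism of Gerstenhaber algebras.

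Part (iii): the graded linear sections of $\pi$ are the maps $a\mapsto(a,\nabla a)$ with $\nabla$ of degree $-1$. By \eqref{prod}, such a section is multiplicative exactly when \eqref{gen} holds. Since $\widehat B(a,\nabla a)=(\nabla a,0)$, its image is stable under $\widehat B$ exactly when $\nabla^2=0$.

Part (iv): both summands are stable under $d$ and $B$. On $\im(1-T)$, the map $1-T$ is bijective and null-homotopic, so this summand is acyclic. Hence the suboperad $\ker(1-T)$ computes $H^\bullet(O)$. On it $B$ anticommutes with $d$, and by \eqref{tw} it induces a generator.

Finally, let $f$ be a $T$-invariant cocycle and put $h=Bf$. Then $(1-t)h=(1-T)sf=0$, and so $Bh=\sum_jh\bullet_je=\{e,h\}$. The bracket with the unit vanishes in cohomology, so the generator has square zero.
\end{proof}

\section{Para-cyclic structures on the complex computing $\Ext$}\label{ext}

\subsection{Homogeneous cochains}

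In this subsection and the next, $\otimes$ means $\otimes_A$. By \eqref{galois}, restriction to $1\otimes X$ is an isomorphism
\begin{equation}\label{res}
\Hom_U(U\otimes X,M)\simeq\Hom_\Aop(X,M).
\end{equation}
Iterating \eqref{galois} as in \cite[\S4.3]{Kow2}, we identify $C^n(U,M)$ with $\Hom_U(U^{\otimes n+1},M)$. The inhomogeneous cochain is recovered by evaluating on
\[
\langle u^1,\dots,u^n\rangle=1\otimes u^1\langle u^2,\dots,u^n\rangle,\qquad\langle\,\rangle=1.
\]

It is convenient to allow an element of $M$ between the arguments of a homogeneous cochain. For strings $\xi,\zeta$ of arguments, possibly empty, put
\[
f(\xi,[m],\zeta)=f(\xi,m_{(-1)}\zeta)\cdot m_{(0)}.
\]
This is $U$-linear in $\xi\otimes m\otimes\zeta$. Counitality, the $U$-linearity of $f$ and braided commutativity give
\begin{equation}\label{ends}
f(\xi,[m])=f(\xi)\cdot m,\qquad f([m],\zeta)=m\cdot f(\zeta).
\end{equation}

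By \cite[\S3.1]{Kow1}, $C(U,M)$ is an operad with multiplication. On homogeneous cochains, with $j=i+q-1$, its composition is
\begin{equation}\label{comp}
\begin{split}
&(f\circ_ig)(x_0,\dots,x_{p+q-1})\\
&\qquad=f\big(x_0,\dots,x_{i-1}',[g(x_{i-1}'',x_i,\dots,x_{j-1},x_j')],x_j'',\dots,x_{p+q-1}\big).
\end{split}
\end{equation}
For $q=0$, the middle part is to be read as $x_{i-1}',[g(x_{i-1}'')],x_{i-1}'''$. Indeed, the right hand side is $U$-linear. Its value on $\langle u^1,\dots,u^{p+q-1}\rangle$ is, in inhomogeneous notation,
\[
f\big(u^{1\prime},\dots,u^{i-1\,\prime},\ m_{(-1)}u^{i\,\prime\prime}\cdots u^{j\,\prime\prime},\ u^{j+1},\dots\big)\cdot\big(u^{1\prime\prime}\cdots u^{i-1\,\prime\prime}m_{(0)}\big),
\]
where $m=g(u^{i\,\prime},\dots,u^{j\,\prime})$. This is the defining formula, as recalled in the proof of \cite[Thm.~5.1(ii)]{Kow2}. The elements $e,\mathbf 1,\mu$ correspond to $\varepsilon(x_0)\cdots\varepsilon(x_n)\triangleright1_M$ for $n=0,1,2$.

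\subsection{The para-cyclic operator}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{abstract}, it suffices to show that $C(U,M)$ is para-cyclic. For $f\in C^n(U,M)$, the map $\xi\mapsto\gamma_yf(\xi,y)$ on $U^{\otimes n}$ is right $A$-linear by \eqref{C1}. By \eqref{res}, there is a unique homogeneous cochain $\tau f$ with
\[
\tau f(1,\xi)=\gamma_yf(\xi,y).
\]
Repeated use of $ux\otimes y=u_+(x\otimes u_-y)$ shows that this is the operator \eqref{tau}. It fixes $e,\mathbf 1,\mu$ by \eqref{C3}. Since $f(\xi,[m],\zeta,y)=f(\xi,m_{(-2)}\zeta,m_{(-1)}y)\cdot m_{(0)}$, Eq.~\eqref{C1} gives
\begin{equation}\label{rule}
\gamma_yf(\xi,[m],\zeta,y)=\tau f(1,\xi,[m],\zeta).
\end{equation}

By \eqref{res}, it is enough to check \eqref{P1}--\eqref{P3} on strings beginning with $1$. If $i<p$, the last argument in \eqref{comp} does not enter $g$, so \eqref{P1} follows at once from \eqref{rule}.

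For \eqref{P2}, put $\xi=(x_0,\dots,x_{p-1}')$ and $\zeta=(x_{p-1}'',\dots,x_{p+q-2})$. Using \eqref{C2}, \eqref{rule} and \eqref{ends}, we compute
\begin{align*}
\tau(f\circ_pg)(1,x_0,\dots,x_{p+q-2})
&=\gamma_yf(\xi,[g(\zeta,y')],y'')\\
&=\gamma_y\gamma_zf(\xi,[g(\zeta,y)],z)\\
&=\gamma_y\big(\tau f(1,\xi)\cdot g(\zeta,y)\big)\\
&=\gamma_y\,g([\tau f(1,\xi)],\zeta,y)\\
&=\tau g(1,[\tau f(1,\xi)],\zeta).
\end{align*}
The last expression is $(\tau g\circ_1\tau f)(1,x_0,\dots,x_{p+q-2})$.

For \eqref{P3}, let $q=0$. The same rules give $\gamma_z(m\cdot g(z))=\gamma_zg([m],z)=\tau g(1)\cdot m$. Hence, for $\xi\in U^{\otimes p-1}$,
\begin{align*}
\tau(f\circ_pg)(1,\xi)
&=\gamma_y\gamma_zf(\xi,y',[g(y'')],z)\\
&=\gamma_y\big(\tau f(1,\xi,y')\cdot g(y'')\big)\\
&=\gamma_y\gamma_z\big(\tau f(1,\xi,y)\cdot g(z)\big)\\
&=\gamma_y\big(\tau g(1)\cdot\tau f(1,\xi,y)\big)\\
&=\tau^2f(1,[\tau g(1)],1,\xi).
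\end{align*}
The last expression is $(\tau^2f\circ_1\tau g)(1,\xi)$.
\end{proof}

\subsection{Coefficients}

If $M$ is a stable aYD contramodule, then $T=\id$ by \cite[Cor.~4.13]{Kow2}. For $M=A$ we thus recover \cite[Thm.~5.1(i)]{Kow2} and the resulting BV structure.

\begin{rem}
The second part of that theorem, with the stability of $M$ used in its proof, is also a special case. There $U$ is finitely generated $A$-projective and $A$ is a left $U^*$-module. In the notation of \cite[\S\S2--4]{Kow2}, the contraaction is
\[
\gamma(m\langle\phi,-\rangle)=\phi m:=(\phi^+1_A)\triangleright(m\phi^-),\qquad\phi\in U^*.
\]
As $M$ is a right $U^*$-module algebra, the translation map identities \cite[Lem.~2.5]{Kow2} give $\phi(m\cdot n)=(\phi^+m)\cdot(n\phi^-)$, and then $\phi^{(2)}(m\cdot(n\phi^{(1)}))=(\phi m)\cdot n$. This is \eqref{C1} for the maps $m\langle\phi,-\rangle$, which span $\Hom_\Aop(U,M)$.

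Theorem \ref{A} also allows the finiteness to be imposed on $M$ instead of $U$. Let $H$ be any Hopf algebra over a field and let $\dim M<\infty$. Then
\[
\gamma(m\,\phi(-))=\phi(Sm_{(-1)})\,m_{(0)},\qquad\phi\in H^*,
\]
is an $M$-linear contraaction. Here \eqref{C1} follows from the antipode axiom and the antimultiplicativity of $S$, and \eqref{C2} from its anticomultiplicativity.
\end{rem}

It was suggested in \cite[Rem.~5.2]{Kow2} that $C(U,M)$ is cyclic for all $U$ and $M$ as soon as $A$ is a stable aYD contramodule. The free algebra, whose failure to be BV is credited to Kr\"ahmer in \cite[\S1]{Kow2}, shows that this is not so.

\begin{example}\label{free}
Let $k$ be a field and $H=k\langle x,y\rangle$ with $x,y$ primitive. Since $S^2=\id$, the base $k$ is a stable aYD contramodule. Let $M=H$ with the adjoint action and the regular coaction, which is a braided commutative YD algebra. Then $H^0(H,M)=k$ and $H^2(H,M)=0$.

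Sending a $1$-cochain $f$ to $u\mapsto f(u')u''$ turns $\circ_1$ into composition of maps. Up to the sign of the bracket, it identifies $H^1(H,M)$ with the Lie algebra of outer derivations of $H$, which contains $\mathfrak{gl}_2$. If a generator existed, \eqref{test} would put $\{a,b\}$ in the span of $a$ and $b$ for all $a,b$ of degree one. This fails for the two off-diagonal matrix units.
\end{example}

\section{Examples and applications}

From now on $k$ is a field and $\otimes=\otimes_k$. An operator is called \emph{semisimple} if it is diagonalisable over $\bar k$.

\subsection{Hochschild cohomology}

For $U=\Ae$, the operad $C(U,A)$ is the endomorphism operad of $A$. By \cite[\S6.1]{Kow2}, a contraaction on the right module $A$ is a linear map $\gamma\colon\Hom_k(A,A)\to A$ with
\begin{equation}\label{Ae}
\gamma_yF(ay)=\gamma(F)a,\qquad\gamma_y\gamma_zG(y,z)=\gamma_yG(y,1),\qquad\gamma_y(ay)=a
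\end{equation}
for linear $F$ and bilinear $G$. Eq.~\eqref{tau} becomes $\tau f(a_1,\dots,a_n)=\gamma_y(a_1f(a_2,\dots,a_n,y))$.

\subsubsection{Frobenius algebras}

Recall that $\vartheta\in A^*$ is a \emph{Frobenius functional} if $a\mapsto\vartheta(a\,-)$ is a bijection $A\to A^*$. Its Nakayama automorphism $\sigma$ is defined by $\vartheta(ab)=\vartheta(\sigma(b)a)$. That $\vartheta$ gives a contraaction is \cite[Lem.~6.6]{Kow2}. The converse is a descent argument; see \cite{BBW} for the general theory of contramodules over corings.

\begin{proof}[Proof of Theorem \ref{B}(i)]
Given $\vartheta$, define $\gamma$ by
\begin{equation}\label{frob}
\vartheta(\gamma(F)x)=\vartheta(F(x)),\qquad x\in A.
\end{equation}
The identities \eqref{Ae} follow on multiplying by $x$ and applying $\vartheta$.

Conversely, let $\gamma$ be given. Let $L\subseteq A$ be the image of the linear map $F\mapsto\gamma(F)-F(1)$, and let $\vartheta\colon A\to Q=A/L$ be the quotient map. The first identity in \eqref{Ae} gives \eqref{frob}. Consider
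\[
\Psi\colon A\to\Hom_k(A,Q),\qquad a\mapsto\vartheta(a\,-).
\]
Since $\Psi(\gamma(F))=\vartheta\circ F$, this map is surjective. If $\Psi(a)=0$, then $aA\subseteq L$. Choosing preimages on a basis, we find a bilinear $G$ with $ay=\gamma_zG(y,z)-G(y,1)$. Applying $\gamma_y$ and using \eqref{Ae} gives $a=0$.

Hence $A\simeq\Hom_k(A,Q)$ and $Q\ne0$. An infinite-dimensional vector space has smaller dimension than its dual, so $\dim A<\infty$ and $\dim Q=1$. Thus $\vartheta$ is a Frobenius functional inducing $\gamma$. Any functional satisfying \eqref{frob} vanishes on $L$, so $\vartheta$ is unique up to a scalar.
\end{proof}

By \eqref{frob}, $\tau$ acts on the forms $\vartheta(f(a_1,\dots,a_n)a_{n+1})$ by the substitution $(a_1,\dots,a_{n+1})\mapsto(a_2,\dots,a_{n+1},\sigma^{-1}a_1)$. Therefore
\[
Tf=\sigma\circ f\circ(\sigma^{-1})^{\otimes n}.
\]
So Theorem \ref{A}(iii) describes the BV structures on $H^\bullet(A,A)$ for every Frobenius algebra, and (iv) provides one if $\sigma$ is semisimple.

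\subsubsection{The case of non-semisimple $\sigma$}

Let $A=\bigoplus_{i=0}^rA_i$ be a graded Frobenius algebra with $A_0=k$ and $A_r=k\omega$, where $r\ge1$. Take for $\vartheta$ the coefficient of $\omega$, so that $\sigma$ preserves the grading. Put $V=A_1$ and
\[
\rho(v_1\otimes\dots\otimes v_m)=(-1)^{m-1}\sigma v_m\otimes v_1\otimes\dots\otimes v_{m-1}.
\]
Let $R_m\subseteq V^{\otimes m}$ be the common kernel of the $m-1$ maps that multiply two adjacent factors. In particular, $R_1=V$.

\begin{lem}\label{euler}
Let $m\ge1$ be invertible in $k$. Suppose that there are $\zeta,\xi\in R_m$ with $\zeta-\rho\zeta=\xi\neq0$ and $\rho\xi=\xi$. Then $H^\bullet(A,A)$ has no generator.
\end{lem}

\begin{proof}
Let $E$ be the Euler derivation, which is multiplication by $i$ on $A_i$. For every $(m-1)$-cochain $g$ and every $z\in R_m$, the inner terms of $dg(z)$ vanish, and so
\begin{equation}\label{pair}
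\vartheta(dg(z))=\vartheta\big((E\cp g)(z-\rho z)\big).
\end{equation}
Choose $\phi\in(V^{\otimes m})^*$ with $\phi(\xi)=1$, and extend it to $A^{\otimes m}$ by the graded projection $A\to V$. Every functional on $V$ defines a derivation from $A$ to the trivial bimodule $k$, and $k\omega$ is a trivial bimodule. Hence $f=\phi(-)\omega$ is a cocycle. We have
\[
E\cp\omega=0,\qquad E\cp f=0,\qquad\{E,\omega\}=-r\omega,\qquad\{E,f\}=(m-r)f.
\]

Assume that $\nabla$ is a generator. The central element $\nabla[E]$ acts on $\omega$ and on $f$ by its component $c\in A_0=k$. Eq.~\eqref{test} for the pair $(E,\omega)$ gives $c=-r$. For the pair $(E,f)$ it then gives
\[
mf=-E\cp g+dh
\]
with a cocycle $g$ and a cochain $h$. Evaluate at $\xi$ and apply $\vartheta$. By \eqref{pair},
\[
m=-\vartheta(dg(\zeta))+\vartheta\big((E\cp h)(\xi-\rho\xi)\big)=0,
\]
a contradiction.
\end{proof}

The case $m=1$ applies in every characteristic: there is no generator if $\sigma|_V$ has a Jordan block of size at least two with eigenvalue $1$.

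\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
Part (ii): inner automorphisms act trivially on $J/J^2$, so the condition does not depend on the Frobenius functional. If $J^2=0$, then $A$ is commutative and $\sigma=\id$, so both conditions hold. Otherwise $J^2$ is the one-dimensional socle $k\omega$. Any complement $V$ of $J^2$ in $J$ then gives a grading $A=k\oplus V\oplus k\omega$. If $\sigma|_V$ is semisimple, so is $\sigma$, and $H^\bullet(A,A)$ is BV.

Suppose that $\sigma|_V$ is not semisimple. Generators extend to larger fields, so we may assume $k=\bar k$. Choose $u,v\in V$ and $\lambda\in k^\times$ with
\[
v\neq0,\qquad\sigma v=\lambda v,\qquad\sigma u=\lambda u+v.
\]
If $\lambda=1$, apply Lemma \ref{euler} with $m=1$ and $\zeta=u$.

Let $\lambda\neq1$. As $\sigma$ preserves the nondegenerate form $\vartheta(ab)$ on $V$, there is $w\neq0$ in $V$ with $\sigma w=\lambda^{-1}w$. On $V\otimes V$ we have $\rho^2=\sigma\otimes\sigma$. Moreover, $\im(1+\rho)\subseteq R_2$, since $ab=\sigma(b)a$ for $a,b\in V$. Put $\zeta=(1+\rho)^2(u\otimes w)$. Then
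\[
\xi=(1-\rho)\zeta=-\lambda^{-1}(1+\rho)(v\otimes w)=-\lambda^{-1}(v\otimes w-\lambda^{-1}w\otimes v).
\]
Both $\zeta$ and $\xi$ lie in $R_2$. We have $\xi\neq0$ because $\lambda\neq1$, and $\rho\xi=\xi$ because $\rho^2$ fixes $v\otimes w$. Lemma \ref{euler} with $m=2$ completes the proof.

Part (iii): let $A$ have the basis $1,x,y,z,\omega$, with
\[
xz=zx=y^2=yz=\omega
\]
and all other products of $x,y,z,\omega$ equal to zero. This is a graded Frobenius algebra with $\sigma x=x$, $\sigma y=y-x$ and $\sigma z=z+y-x$. Lemma \ref{euler} applies with $m=1$ over every field.

If $\chr k\neq2$, take the four-dimensional Frobenius algebra
\[
A=k\langle u,v\rangle/(v^2,\ uv+vu,\ u^2-vu).
\]
Here $\sigma v=-v$ and $\sigma u=-u+2v$, so the proof of (ii) excludes a generator. Finally, over $\bar k$ the only noncommutative algebra of dimension at most three is that of upper triangular $2\times2$ matrices, which is not Frobenius. Hence $\sigma=\id$ for every Frobenius algebra of dimension at most three.
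\end{proof}

\begin{rem}\label{FK}
It is asserted in \cite{HL} that, in characteristic different from $2$ and $3$, the Hochschild cohomology of the Fomin-Kirillov algebra on three generators has no generator. This algebra is a graded Frobenius algebra in the category of YD modules over $S_3$. The $S_3$-degree of its one-dimensional socle is central, and hence trivial. Its graded Nakayama automorphism therefore preserves the $S_3$-grading and commutes with the $S_3$-action. So it acts by one scalar on the three generators, and is semisimple. The assertion thus conflicts with the theorem of \cite{LZZ,Vol} and does not bear on the non-semisimple case. We make no use of it.
\end{rem}

\subsection{Hopf algebras}

\subsubsection{Existence of BV structures}

Let $H$ be a Hopf algebra and let $\varsigma\in H$ be grouplike, for example $\varsigma=1$. Evaluation at $\varsigma$ is a contraaction on $k$ \cite[\S6.2]{Kow2}. Homogeneous cochains satisfy $f(h\xi,\zeta)=f(\xi,S(h)\zeta)$, and therefore
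\[
\tau f(x_0,\xi)=\tau f(1,S(x_0)\xi)=f(S(x_0)\xi,\varsigma)=f(\xi,S^2(x_0)\varsigma).
\]
Iterating, and using invariance under $\varsigma^{-1}$, we see that $T$ is precomposition in each variable with the bialgebra endomorphism $\nu=\varsigma^{-1}S^2(-)\varsigma$. On inhomogeneous cochains, this reads $Tf=f\circ\nu^{\otimes n}$.

\begin{prop}\label{hopf}
Let $H$ be a Hopf algebra of any dimension. If $\nu=\varsigma^{-1}S^2(-)\varsigma$ is semisimple for some grouplike element $\varsigma$, then $\Ext^\bullet_H(k,k)$ is a BV algebra.
\end{prop}

\begin{proof}
The space $H^{\otimes n}$ is the direct sum of the kernel and the image of $1-\nu^{\otimes n}$, as can be checked over $\bar k$. The dual decomposition is the one required in Theorem \ref{A}(iv).
\end{proof}

The case $\nu=\id$ is the result of \cite{Men2} and \cite[\S6.2]{Kow2}.

\subsubsection{A counterexample in every positive characteristic}

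We use Nichols algebras $\Nic(W)$ and their bosonisations, see \cite{AS}. We also need the following result of Cibils, Lauve and Witherspoon \cite[\S3]{CLW}. Let $\chr k=\ell>0$, let $\dim V=2$, and let $N\neq0$ be a nilpotent operator on $V$. Then the Nichols algebra of the braiding
\begin{equation}\label{jordan}
v\otimes w\mapsto(1+N)w\otimes v
\end{equation}
has dimension $\ell^2$ if $\ell$ is odd, and dimension $16$ if $\ell=2$.

\begin{prop}\label{counter}
If $\chr k=\ell>0$, there is a finite-dimensional Hopf algebra $H$ over $k$ such that $\Ext^\bullet_H(k,k)$ has no generator.
\end{prop}

\begin{proof}
\emph{Construction.} Consider the commutative and cocommutative Hopf algebra
\[
D=k[X,\eta_2,\eta_3]/(X^\ell-1,\ \eta_2^\ell-\eta_2,\ \eta_3^\ell-\eta_3),
\]
with $X$ grouplike and $\eta_2,\eta_3$ primitive. Put
\[
\eta_1=\eta_2+\eta_3,\qquad X_1=X,\qquad X_2=X_3=X^{-1}.
\]
For $i=1,2,3$, let $W_i$ have the basis $b_i,c_i$, and set $Nc_i=b_i$ and $Nb_i=0$. Give $W_i$ the coaction
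\[
w\mapsto X_i\otimes w+X_i\eta_i\otimes Nw.
\]
Let the triple $(X,\eta_2,\eta_3)$ act by $(1+N,0,0)$ on $W_1$, by $(1,1,0)$ on $W_2$, and by $(1,0,1)$ on $W_3$. Action and coaction commute, so $W=W_1\oplus W_2\oplus W_3$ is a YD module over $D$.

For $v_i,w_i\in W_i$ and $j\in\{2,3\}$, the braiding $\beta$ of $W$ is
\[
\begin{aligned}
\beta(v_1\otimes w_1)&=(1+N)w_1\otimes v_1,&\qquad\beta(v_j\otimes w_j)&=w_j\otimes(1+N)v_j,\\
\beta(v_1\otimes w_j)&=w_j\otimes(1+N)v_1,&\beta(w_j\otimes v_1)&=(1-N)v_1\otimes w_j.
\end{aligned}
\]
Between $W_2$ and $W_3$ it is the flip. Hence $\beta^2=\id$ on $W_i\otimes W_j$ for $i\neq j$. For $z\in W_i\otimes W_j$, the element $z-\beta z$ thus lies in $\ker(1+\beta)$ and vanishes in $\Nic(W)$. It follows that $W_iW_j=W_jW_i$ and
\[
\Nic(W)=\Nic(W_1)\Nic(W_2)\Nic(W_3).
\]
The braiding of $W_1$ is \eqref{jordan}. Those of $W_2$ and $W_3$ are its conjugates by the flip, so their quantum symmetrisers are conjugate to those of $W_1$ by reversal of the tensor factors. All three Nichols algebras are therefore finite-dimensional, and so is $K=\Nic(W)\#D$. We take $H=K^*$.

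\emph{Cocycles.} The complex $C^\bullet(H,k)=K^{\otimes\bullet}$ is the cobar construction of $K$, with the tensor product as cup product. By the inhomogeneous form of \eqref{comp}, a primitive element $\eta\in K$ and a $2$-cochain $f$ satisfy
\begin{equation}\label{ad}
\{\eta,f\}=[\eta\otimes1+1\otimes\eta,\ f],
\end{equation}
the commutator being taken in $K\otimes K$. In $K$, the element $X$ commutes with all $b_i$, and
\[
\Delta b_i=b_i\otimes1+X_i\otimes b_i,\qquad\Delta c_i=c_i\otimes1+X_i\otimes c_i+X_i\eta_i\otimes b_i.
\]
Let $\{i,j\}$ be $\{1,2\}$ or $\{1,3\}$, so that $X_iX_j=1$, and put $f_{ij}=X_jb_i\otimes b_j$. The coproducts above give
\[
df_{ij}=0,\qquad d(X_jc_i\otimes b_j)=-\eta_i\cp f_{ij},\qquad d(b_ib_j)=-f_{ij}-f_{ji}.
\]
Now fix $j\in\{2,3\}$ and let $i\in\{1,j\}$. These identities show that $[\eta_i]\cp[f_{1j}]=0$. Since $\eta_i$ acts by $0$ on $W_1$ and by $1$ on $W_j$, Eq.~\eqref{ad} gives $\{\eta_i,f_{1j}\}=f_{1j}$. By \eqref{test}, a generator $\nabla$ would satisfy
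\begin{equation}\label{last}
(\nabla[\eta_i]-1)\,[f_{1j}]=[\eta_i]\cp\nabla[f_{1j}],
\end{equation}
where $\nabla[\eta_i]\in k$.

\emph{Conclusion.} The coalgebra map $\id\otimes\varepsilon\colon K\to\Nic(W)$ induces a dg algebra map of cobar constructions. It sends $\eta_i$ to $0$ and $f_{1j}$ to $b_1\otimes b_j$.

The latter is not a coboundary. Indeed, $\Nic(W)$ is $\mathbb N^3$-graded, and its component in the relevant degree is $W_1W_j$. The coboundaries in that degree are the elements $z+\beta z$ with $z\in W_1\otimes W_j$. Such an element has a nonzero component in $W_j\otimes W_1$ unless $z=0$.

Hence \eqref{last} forces $\nabla[\eta_i]=1$ for $i=1,2,3$. This contradicts $\eta_1=\eta_2+\eta_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In view of Proposition \ref{counter}, only the existence statements remain. Let $H$ be finite-dimensional, with modular character $\alpha$ of order $r$ and distinguished grouplike element $g$. Radford's formula \cite{Rad} states that
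\[
S^4(h)=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1}.
\]
The two conjugations commute, so $S^{4r}$ is conjugation by $g^r$.

If $\chr k=0$, then $S^2$ has finite order and is therefore semisimple. Proposition \ref{hopf} applies with $\varsigma=1$.

If $\chr k=\ell>0$ does not divide $2r$, write the order of $g$ as $\ell^am$ with $\ell\nmid m$, and take $\varsigma=g^{(\ell^a+1)/2}$. Since $S^2$ fixes $g$, the map $\nu^{2r}$ is conjugation by $g^{-r\ell^a}$. Thus $\nu^{2rm}=\id$, and $2rm$ is invertible in $k$. So $\nu$ is semisimple, and Proposition \ref{hopf} applies again.
\end{proof}

\end{document}
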